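\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{problem}{Problem}
\newtheorem*{theorem*}{Theorem}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\e}{\varepsilon}
\newcommand{\te}{\tilde{\eta}}
\newcommand{\meas}{\operatorname{meas}}
\newcommand{\hgt}{\operatorname{ht}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Denseness of perturbations of $\log\zeta(1/2+it)$]{On the value-distribution of the logarithm of the Riemann zeta-function on the critical line: denseness after perturbation}
\author{Claude}
\date{Autonomous unpublished manuscript}

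\begin{abstract}
We prove unconditionally that, for all but countably many $s$ with $1/2<\Re s\le 1$, the values of $\log\zeta(1/2+it)+c\log\zeta(s+it)$ are dense in the complex plane for every complex $c\neq0$. The same holds when the second term is an iterated integral of $\log\zeta$, and this leads to a criterion for the Riemann Hypothesis. More generally, among all linear combinations of such terms, those for which the sum spends time $o(T/\log\log T)$ in a given disc of radius $\e\le1$ span a space of dimension $O(\e^{-2})$. The classical case $c=0$ remains open.
\end{abstract}

\maketitle

\section{\textbf{Introduction and statement of results}}

This paper concerns the values of $\log\zeta(s)$ on the critical line. The logarithm is continued from $+\infty$ along horizontal lines. We ignore the countably many $t$ for which a line in use contains a zero or the pole. Put $\te_0=\log\zeta$ and
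\[
\te_m(\sigma+it)=\int_\sigma^\infty\te_{m-1}(u+it)\,du\qquad(m\ge1).
\]
We start from two denseness theorems, the first of which refines a theorem of Bohr and Courant \cite{BC}.

\begin{theorem*}[Bohr in 1916 \cite{Bo}]
If $1/2<\sigma\le1$, then $t\mapsto\log\zeta(\sigma+it)$ has dense image in $\CC$.
\end{theorem*}

\begin{theorem*}[Endo and Inoue in 2020 \cite{EI}]
If $m\ge1$ and $1/2\le\sigma<1$, then $t\mapsto\te_m(\sigma+it)$ has dense image in $\CC$.
\end{theorem*}

Neither theorem covers $m=0$, $\sigma=1/2$, which is the case that motivated \cite{EI}.

\begin{problem}\label{P}
Does $\log\zeta(1/2+it)$ come arbitrarily close to every complex number?
\end{problem}

The corresponding assertion for $\zeta(1/2+it)$ is a conjecture of Ramachandra. Kowalski and Nikeghbali \cite{KN} derived it from a uniform version of the Keating--Snaith conjecture. With Delbaen \cite{DKN}, they conjectured that the set of $t\in[0,T]$ for which $\log\zeta(1/2+it)$ lies in a given disc has measure asymptotic to a constant times $T/\log\log T$. See \cite{Ch}, \cite{GSt} for further discussion, and \cite{EIM} for the distribution of $\te_m$. Under the Riemann Hypothesis, Mishou and Endo (see \cite{En}) proved that certain multiple zeta-functions have dense values on the critical line. They evaluate these functions at zeros of $\zeta$, where every term containing $\zeta(1/2+it)$ drops out.

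Each of these denseness theorems comes down to functions with a limit distribution. The function $\log\zeta(1/2+it)$ has none: by Selberg's central limit theorem, it stays in a bounded set only for a set of $t$ of density zero. It is also singular at every zero on the line.

We do not solve Problem \ref{P}. We show that the answer is affirmative once we add an arbitrarily small multiple of one of the functions in the two theorems above, based at any point outside a countable set. No hypothesis on the zeros is needed.

\begin{theorem}\label{T1}
There is a countable set $E\subset\CC$ with the following property. Let $s\notin E$ satisfy $1/2<\Re s\le1$. Then, for every complex $c\ne0$ and every $T_0>0$, the set
\[
\{\log\zeta(1/2+it)+c\log\zeta(s+it)\mid t\ge T_0\}
\]
is dense in $\CC$. In fact, for every open disc $D$,
\[
\limsup_{T\to\infty}\frac{\log\log T}{T}\meas\{t\in[T,2T]\mid \log\zeta(1/2+it)+c\log\zeta(s+it)\in D\}>0.
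\]
\end{theorem}

Thus, for such $s$, the function in Problem \ref{P} is the only member of the pencil that can fail to have dense values. Taking $c=\pm1$, we see that the analogues of Problem \ref{P} and of Ramachandra's conjecture on the line $\Re z=1/2$ hold for the Euler products $\zeta(z)\zeta(z+a)$ and $\zeta(z)/\zeta(z+a)$, for all but countably many $a$ with $0<\Re a\le1/2$.

The next theorem involves the critical line only. Let $\eta_m$ be the iterated integral in the vertical direction, as in \cite{EI}, \cite{In}. That is, $\eta_0=\log\zeta$ and
\[
\eta_m(\tfrac12+it)=\int_0^t\eta_{m-1}(\tfrac12+iu)\,du+\frac{i^m}{(m-1)!}\int_{1/2}^\infty(u-\tfrac12)^{m-1}\log\zeta(u)\,du .
\]

\begin{theorem}\label{T2}
For all but countably many real $\tau$, the following holds for all $m\ge1$, all complex $c\neq0$ and all $T_0>|\tau|$. The set
\[
\{\log\zeta(1/2+it)+c\,\te_m(1/2+i\tau+it)\mid t\ge T_0\}
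\]
is dense in $\CC$. If $m\ge2$ and $c\notin\RR$, then {\rm(I)} and {\rm(II)} are equivalent.
\begin{itemize}
\item[(I)] The Riemann Hypothesis is true.
\item[(II)] The set $\{\log\zeta(1/2+it)+c\,\eta_m(1/2+i\tau+it)\mid t\ge T_0\}$ is dense in $\CC$.
\end{itemize}
\end{theorem}

Both theorems follow from a finiteness theorem. Call a pair $(m,s)$ \emph{admissible} if either $m=0$ and $1/2<\Re s\le1$, or $m\ge1$ and $1/2\le\Re s<1$. Let $\V$ be the complex vector space of formal finite sums
\begin{equation}\label{defg}
g(t)=\sum_\nu c_\nu\,\te_{m_\nu}(s_\nu+it)
\end{equation}
over distinct admissible pairs. We say that $g\in\V$ is \emph{exceptional} for a disc $D$ if
\[
\meas\{t\in[T,2T]\mid\log\zeta(1/2+it)+g(t)\in D\}=o\Bigl(\frac{T}{\log\log T}\Bigr).
\]

\begin{theorem}\label{T3}
There is an absolute constant $R$ such that, for every open disc $D$ of radius $\e$, the elements of $\V$ that are exceptional for $D$ span a space of dimension less than $(1+4R/\e)^2$.
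\end{theorem}

The proof rests on two propositions. Let $\Omega=\prod_p\{|\omega(p)|=1\}$, with its Haar probability measure. We extend each $\omega\in\Omega$ multiplicatively to the positive rationals. To the element \eqref{defg} we attach the random series
\[
\hat g(\omega)=\sum_{n\ge2}b_g(n)\omega(n),\qquad b_g(n)=\sum_\nu\frac{c_\nu\Lambda(n)}{n^{s_\nu}(\log n)^{m_\nu+1}}.
\]
Since $b_g(n)\ll_g n^{-1/2}/\log n$, we have
\begin{equation}\label{sums}
\sum_p|b_g(p)|^2<\infty,\qquad\sum_p\sum_{k\ge2}|b_g(p^k)|<\infty .
\end{equation}
By \eqref{Kh} below, the series therefore converges in $L^4(\Omega)$.

\begin{proposition}\label{PA}
There is an absolute constant $R$ with the following property. Let $g_1,\dots,g_d\in\V$, and let $(a_1,\dots,a_d)$ lie in the support of the distribution of $(\hat g_1,\dots,\hat g_d)$. Then, for every $w\in\CC$ and $\e>0$, the set of $t\in[T,2T]$ with
\[
|\log\zeta(1/2+it)-w|\le R,\qquad |g_k(t)-a_k|<\e\quad(1\le k\le d)
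\]
has measure $\gg T/\log\log T$ for all large $T$. The implied constant may depend on the data.
\end{proposition}

The essential feature is that $R$ does not depend on $d$, on the $g_k$, or on $\e$.

Several tools in the proof are borrowed. The division of the primes into blocks, with a truncated exponential for each, follows Harper \cite{Ha}. Mollifying slightly to the right of the critical line follows Selberg \cite{Se} and Radziwi\l\l\ and Soundararajan \cite{RS}. Localizing a prime sum by means of a short Dirichlet polynomial follows Arguin, Bourgade and Radziwi\l\l\ \cite{ABR}. The closest earlier work is that of Hagen and Heap \cite{HH}, who combine these tools to study the tail of $\log|\zeta(1/2+it)|$. Here we must also control the argument, and we need bounds that are uniform under arbitrary conditioning of the small primes.

The second proposition is of a classical type; compare \cite{Vo} and \cite[Chapter 5]{St}.

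\begin{proposition}\label{PB}
If $g_1,\dots,g_d\in\V$ are linearly independent, then the distribution of $(\hat g_1,\dots,\hat g_d)$ has support $\CC^d$.
\end{proposition}

Together, the propositions let us place $\log\zeta(1/2+it)$ within distance $R$ of a target while $g_1(t),\dots,g_d(t)$ form a fine net in the disc of radius $R$. One of the $g_k(t)$ must then nearly cancel the error.

\section{\textbf{Proof of Proposition \ref{PA}}}

We write $L=\log T$ and $\ell=\log\log T$. The symbols $\EE$ and $\|\cdot\|_q$ refer to $\Omega$. We put $\omega_t(r)=r^{-it}$, and $\zeta(s,\omega)=\sum_n\omega(n)n^{-s}\in L^2(\Omega)$ for $\Re s>1/2$. The inequality $\EE|\sum a_p\omega(p)|^{2k}\le k!(\sum|a_p|^2)^k$ gives
\begin{equation}\label{Kh}
\Bigl\|\sum_pa_p\omega(p)\Bigr\|_q\le\sqrt q\,\Bigl(\sum_p|a_p|^2\Bigr)^{1/2}\qquad(q\ge2).
\end{equation}

Fix $w\in\CC$ and a trigonometric polynomial $U$ on $\Omega$ with $\|U\|_2=1$. We use two large integers $B$ and $J$, which will finally be absolute constants. Throughout, $T$ is large in terms of all other parameters. \emph{In Lemmas \ref{LMV}--\ref{Lgood}, the implied constants are absolute. In particular, they do not depend on $w$, $U$, $B$ or $J$.}

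For $r=h/k$ in lowest terms, let $\hgt(r)=hk$ be its height. We call $A(\omega)=\sum_ra(r)\omega(r)$ \emph{short} if $a(r)=0$ whenever $\hgt(r)>T^{1/100}$, and $\sum_r|a(r)|\le T^{1/100}$.

\begin{lemma}\label{LMV}
Let $A$ and $A'$ be short, and let $1/2<\Re s\le4$ and $|\Im s|\le1$. Then
\[
\frac1T\int_T^{2T}|\zeta(s+it)A(\omega_t)+A'(\omega_t)|^2dt\le\|\zeta(s,\cdot)A+A'\|_2^2+O(T^{-1/20}).
\]
If $A=0$, this holds with equality.
\end{lemma}

\begin{proof}
A translation of $t$ multiplies the coefficients by unimodular numbers, and it moves the endpoints at a negligible cost because $\zeta(s+it)\ll T^{1/3}$. So we may suppose that $s=\sigma$ is real. For distinct positive integers $h,k$ we have
\begin{equation}\label{off}
\int_T^{2T}(h/k)^{it}dt\ll\min(h,k).
\end{equation}
This proves the last assertion. We also have
\begin{equation}\label{afe}
\zeta(\sigma+it)=\sum_{n\le T}n^{-\sigma-it}+O(T^{-1/2})
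\end{equation}
for $T\le t\le 2T$, by \cite[Theorem 4.11]{Ti}.

Suppose that $\sigma\ge3/4$. Then \eqref{afe} and the mean value theorem for Dirichlet polynomials allow us to replace $\zeta$ on both sides by its partial sum over $n\le T^{1/3}$, with an error $O(T^{-1/12})$ in $L^2$. The lemma now follows from \eqref{off}.

Suppose that $\sigma<3/4$, and expand the square. By \eqref{off} and \eqref{afe}, the terms containing $A'$ agree with their expectations up to $O(T^{-2/5})$. For the remaining term we use Selberg's twisted second moment (see \cite[Lemma 4]{RS}). In a weakened form, it states that for $\hgt(r)\le T$ and uniformly for $1/2<\sigma\le3/4$,
\begin{multline*}
\int_T^{2T}|\zeta(\sigma+it)|^2r^{it}dt\\
=\int_T^{2T}\Bigl(\frac{\zeta(2\sigma)}{\hgt(r)^{\sigma}}+\Bigl(\frac t{2\pi}\Bigr)^{1-2\sigma}\frac{\zeta(2-2\sigma)}{\hgt(r)^{1-\sigma}}\Bigr)dt+O(\hgt(r)T^{2/3}).
\end{multline*}
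The first main term contributes $T\|\zeta(\sigma,\cdot)A\|_2^2$. The kernel $\hgt(r/r')^{\sigma-1}$ is positive semidefinite, because its entries are Fourier coefficients of a product of Poisson kernels. As $\zeta(2-2\sigma)<0$, the contribution of the second main term is not positive.
\end{proof}

We now divide the primes into blocks. Put
\[
x_j=T^{e^{-j}},\qquad J_1=\lfloor\ell/2\rfloor,\qquad J_2=\lfloor3\ell/4\rfloor,\qquad x=x_J,\qquad y=x_{J_2},
\]
so that $\log y\asymp L^{1/4}$. The index $j$ always satisfies $J\le j\le J_2$. For $j<J_2$, let $I_j$ be the set of primes in $(x_{j+1},x_j]$, and let $I_{J_2}$ be the set of primes up to $y$. The primes of $I_j$ are called \emph{large} if $j<J_1$, \emph{medium} if $J_1\le j<J_2$, and \emph{small} if $j=J_2$. Note that $U$ depends only on small primes, and that $\sum_{p\in I_j}1/p\le j$ for every $j$.

By a \emph{$j$-sum} we mean a function
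\[
F(\omega)=\sum_{p\in I_j}\ \sum_{k\ge1,\ p^k\le x_j^4}\frac{b(p^k)\omega(p)^k}{kp^{k/2}}\qquad\text{with }|b(p^k)|\le1 .
\]
Applying \eqref{Kh} for each $k$, we find that
\begin{equation}\label{jsum}
\|F\|_q\le2\sqrt{qj}\qquad(q\ge2).
\end{equation}
Let $P_j(s)=P_j(s,\omega)$ be the above sum with $b(n)=n^{1/2-s}$. Define
\begin{gather*}
P(s)=\sum_jP_j(s),\qquad E_j(z)=\sum_{0\le k<j^4}\frac{z^k}{k!},\qquad M(s)=\prod_jE_j(-P_j(s)),\\
\Theta_j(u)=\sum_{k\ge j^4}\frac{(2u)^k}{k!}.
\end{gather*}

\begin{lemma}\label{Ltr}
We have $|e^{-z}E_j(z)-1|\le\Theta_j(|z|)$ for $z\in\CC$, and $\Theta_j(u)\le e^{-j^4}$ for $0\le u\le j^4/20$. If $F$ is a $j$-sum and $0\le\theta\le1$, then $\|\Theta_j(\theta|F|)\|_4\le\theta e^{-j^4}$.
\end{lemma}

\begin{proof}
With $K=j^4$ we have
\begin{equation}\label{der}
(e^{-z}E_j(z))'=-e^{-z}z^{K-1}/(K-1)!.
\end{equation}
Hence $|e^{-z}E_j(z)-1|\le e^{|z|}|z|^K/K!\le\Theta_j(|z|)$. The second claim follows from $k!\ge(k/e)^k$. By \eqref{jsum}, the norm in the third claim is at most $\theta\sum_{k\ge K}(8e\sqrt{j/k})^k$.
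\end{proof}

If $\Delta_j$ are independent and $\sum_j\|\Delta_j\|_4\le1$, then expanding the product gives
\begin{equation}\label{prod}
\Bigl\|\prod_j(1+\Delta_j)-1\Bigr\|_4\le2\sum_j\|\Delta_j\|_4 .
\end{equation}

Next we construct a weight which keeps $Z=P(1/2)-w$ bounded. Write $\ip{\xi}{z}=\Re(\bar\xi z)$. Fix once and for all a smooth function $f\ge0$ on $\CC$, supported in the unit disc and with integral $1$. Put
\[
Q=\int_\CC f(\xi)e^{-i\ip\xi w}\prod_jE_j\bigl(i\ip\xi{P_j(1/2)}\bigr)\,d\xi,\qquad W=UQ .
\]

\begin{lemma}\label{LW}
We have $\|Q\|_4\ll1$, $\|W\|_2\asymp\ell^{-1/2}$ and $\|WZ\|_2\ll\ell^{-1/2}$. If $F_0$ depends only on the small primes and $F_1$ only on the large primes, then
\begin{equation}\label{key}
\|QF_0F_1\|_2\ll\bigl(\ell^{-1/2}\|F_0\|_2+L^{-2}\|F_0\|_4\bigr)\|F_1\|_4 .
\end{equation}
\end{lemma}

\begin{proof}
For $|\xi|\le1$, let $\Delta_j(\xi)$ be the value of $e^{-z}E_j(z)-1$ at $z=i\ip\xi{P_j(1/2)}$. By Lemma \ref{Ltr} and \eqref{der}, both $|\Delta_j(\xi)|$ and $|\nabla\Delta_j(\xi)|$ are at most $\Theta_j(|P_j(1/2)|)$. Put
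\[
H(\xi)=\prod_{j<J_1}(1+\Delta_j(\xi)),\qquad Q^*=\int f(\xi)H(\xi)e^{i\ip\xi Z}d\xi .
\]
If the product is extended over all $j$, then $Q^*$ becomes $Q$. Hence Lemma \ref{Ltr} and \eqref{prod} give
\[
\|H(\xi)-1\|_4\ll e^{-J},\qquad\|\nabla H(\xi)\|_4\ll1,\qquad\|Q-Q^*\|_4\ll L^{-2}.
\]
In particular $\|Q\|_4\ll1$.

Write $Z=Z_0+Z_1$, where $Z_1$ is the contribution of the medium primes. Let $\EE_1$ denote the expectation over these primes alone, and let $V=\ell/4+O(1)$ be the sum of their reciprocals. Each of them contributes to $Z_1$ a term $\omega(p)p^{-1/2}+O(1/p)$ of mean zero. So, for $|\xi|\le2$,
\begin{equation}\label{cf}
\EE_1e^{i\ip\xi{Z_1}}=\prod_{p\text{ medium}}\Bigl(1-\frac{|\xi|^2}{4p}+O(p^{-3/2})\Bigr)=e^{-V|\xi|^2/4}\bigl(1+O(y^{-1/2})\bigr).
\end{equation}
Let $\varphi$ be a function supported in the unit disc, which may depend on the other primes. Opening the square and using $2|\varphi(\xi)\varphi(\xi')|\le|\varphi(\xi)|^2+|\varphi(\xi')|^2$, we deduce from \eqref{cf} that
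\begin{equation}\label{schur}
\EE_1\Bigl|\int\varphi(\xi)e^{i\ip\xi Z}d\xi\Bigr|^2\ll\frac1\ell\int|\varphi(\xi)|^2d\xi .
\end{equation}

Take $\varphi=fH$. Since $F_0$ is independent of $H(\xi)F_1$, we obtain
\[
\|Q^*F_0F_1\|_2\ll\ell^{-1/2}\|F_0\|_2\|F_1\|_4 .
\]
This gives \eqref{key}, and in particular $\|W\|_2\ll\ell^{-1/2}$.

Integration by parts expresses $Q^*\Re Z$ and $Q^*\Im Z$ as integrals of the type in \eqref{schur}, with $\varphi$ equal to $i$ times a partial derivative of $fH$. Thus $\|UQ^*Z\|_2\ll\ell^{-1/2}$. Since $\|Z\|_4\ll\ell^2$ by \eqref{jsum}, we may replace $Q^*$ by $Q$.

It remains to bound $\|W\|_2$ from below. Let $\check f(z)=\int f(\xi)e^{i\ip\xi z}d\xi$, so that $|\check f(z)|\ge\cos1$ for $|z|\le1$. By \eqref{cf},
\[
\EE_1|\check f(Z)|^2=\frac1{\pi V}\int_\CC|\check f(z)|^2e^{-|z-Z_0|^2/V}dz+O(y^{-1/2}).
\]
This is $\gg1/\ell$ when $|Z_0|^2\le4\ell$. As $U$ involves a fixed finite set of primes, we have $\EE|UZ_0|^2\le2\ell$. So the event $|Z_0|^2\le4\ell$ has probability at least $1/2$ for the density $|U|^2$, and therefore $\|U\check f(Z)\|_2\gg\ell^{-1/2}$. On the other hand, \eqref{schur} with $\varphi=f\cdot(H-1)$ gives
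\[
\|U(Q^*-\check f(Z))\|_2\ll e^{-J}\ell^{-1/2}.
\]
The lower bound follows when $J$ exceeds an absolute constant.
\end{proof}

A $j$-sum involves only heights up to $x_j^4$, and the absolute values of its coefficients sum to at most $x_j$. For $Q$, and for $M(s)$ with $\Re s\ge1/2$, the heights and the coefficient sums are therefore at most $\prod_jx_j^{4j^4}$. This is at most $T^{1/400}$ when $J$ is large. Hence $W$, $WZ$, $WM(s)$ and the product of $W$ with any $j$-sum are short.

Let $\mu$ be the probability measure on $[T,2T]$ proportional to $|W(\omega_t)|^2dt$. By Lemmas \ref{LMV} and \ref{LW},
\begin{equation}\label{mass}
\int_T^{2T}|W(\omega_t)|^2dt\asymp T/\ell .
\end{equation}
Write $\|F\|_\mu$ for the norm of $F(\omega_t)$ in $L^2(\mu)$. Whenever $WF$ is short, we have
\begin{equation}\label{transfer}
\|F\|_\mu\ll\ell^{1/2}\|WF\|_2+T^{-1/50}.
\end{equation}

\begin{lemma}\label{Lmu}
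We have $\|Z\|_\mu\ll1$, and $\|F\|_\mu\ll j^2$ for every $j$-sum $F$. If $\alpha=\Re s-1/2$ lies in $(0,3]$ and $|\Im s|\le1$, then
\begin{equation}\label{moll}
\int|\zeta(s+it)M(s,\omega_t)-1|^2d\mu(t)\ll\frac1{\alpha\log x}.
\end{equation}
\end{lemma}

\begin{proof}
The first claim follows from Lemma \ref{LW} and \eqref{transfer}. For $j<J_1$, the second follows from \eqref{key} and \eqref{jsum}. For $j\ge J_1$, it follows from
\[
\|WF\|_2\le\|U\|_\infty\|Q\|_4\|F\|_4\ll\|U\|_\infty\sqrt j\le\ell^{-1/2}j^2 .
\]

To prove \eqref{moll}, put $u=\alpha\log x$ and $\zeta_x=\prod_{p\le x}(1-\omega(p)p^{-s})^{-1}$. The prime powers omitted from $P(s)$ contribute $\ll\sum_j1/x_j\ll L^{-2}$ to $\log\zeta_x$. Hence
\[
\zeta_xM(s)=(1+O(L^{-2}))\prod_je^{P_j(s)}E_j(-P_j(s)).
\]
For $j<J_1$, the function $P_j(s)$ is $x_{j+1}^{-\alpha}$ times a $j$-sum, and $x_{j+1}^{-\alpha}\le e^j/(1+u)$. By Lemma \ref{Ltr} and \eqref{prod}, we can therefore write $\zeta_xM(s)=1+F_1+F_2$, where $F_1$ depends only on the large primes and
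\[
\|F_1\|_4\ll(1+u)^{-1},\qquad\|F_2\|_4\ll L^{-2}.
\]
Since $u\le L$, Lemma \ref{LW} gives $\|W(\zeta_xM(s)-1)\|_2\ll\ell^{-1/2}(1+u)^{-1}$.

Finally, $\zeta(s,\omega)=\zeta_x\cdot(1+F_3)$, where $F_3$ has mean zero and depends only on the primes beyond $x$. By Mertens' theorem,
\[
\log(1+\|F_3\|_2^2)=-\sum_{p>x}\log(1-p^{-1-2\alpha})=\int_{2u}^\infty\frac{e^{-v}}v\,dv+O(e^{-2u}),
\]
so that $\|F_3\|_2^2\ll1/u$. By independence,
\[
\|W(\zeta(s,\cdot)M(s)-1)\|_2^2=\|W(\zeta_xM(s)-1)\|_2^2+\|F_3\|_2^2\,\|W\zeta_xM(s)\|_2^2\ll\frac1{\ell u}.
\]
Now apply Lemma \ref{LMV} with $A=WM(s)$ and $A'=-W$, and use \eqref{mass}.
\end{proof}

Put $\delta=B/\log x$. Let $\mathcal D$ be the disc $|s-1/2|\le8\delta$, and let $\mathcal D^+$ be its right half. Let $\mathcal S$ be the rectangle $1/2+\delta\le\Re s\le2$, $|\Im s|\le\delta$. We call $t\in[T,2T]$ \emph{good} if the following conditions hold with $\omega=\omega_t$.
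\begin{itemize}
\item[(a)] $|P(1/2)-w|\le B$.
\item[(b)] $|\zeta(s+it)M(s)-1|\le1/2$ for all $s\in\mathcal S$.
\item[(c)] The area integral of $|\zeta(s+it)M(s)|$ over $\mathcal D^+$ is at most $B\delta^2$.
\item[(d)] $|P_j(\sigma)|\le j^4/40$ for all $j$ and all $\sigma\in[1/2,2]$.
\item[(e)] $\sum_j|P_j(s)-P_j(1/2)|\le J^3$ for all $s\in\mathcal D$.
\end{itemize}

\begin{lemma}\label{Lgood}
The set of $t$ that are not good has $\mu$-measure $\ll1/B+e^{64B}/J$.
\end{lemma}

\begin{proof}
We use Lemma \ref{Lmu} throughout. Condition (a) fails with probability $\ll B^{-2}$. By \eqref{moll}, the mean of the integral in (c) is
\[
\ll\delta\int_0^{8\delta}\bigl(1+(\alpha\log x)^{-1/2}\bigr)d\alpha\ll\delta^2,
\]
so (c) fails with probability $\ll1/B$.

For (b), consider the part of $\mathcal S$ where $2^k\delta\le\Re s-1/2\le2^{k+1}\delta$. By subharmonicity, the maximum of $|\zeta(s+it)M(s)-1|^2$ on this part is bounded by a constant times its average over the $2^{k-1}\delta$-neighbourhood of the part. By \eqref{moll}, this average has mean $\ll2^{-k}/B$. Summing over $k\ge0$, we see that (b) fails with probability $\ll1/B$.

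For (d), we have $|P_j(\sigma)|\le1+\int_0^{3/2}|P_j'(1/2+\alpha)|\,d\alpha$. Here $P_j'(1/2+\alpha)$ is a $j$-sum multiplied by $4x_{j+1}^{-\alpha}\log x_j$ if $j<J_2$, and by $\min(4\log y,1/\alpha)$ if $j=J_2$. In both cases the factor has integral $\ll j$. By Minkowski's inequality, $\max_\sigma|P_j(\sigma)|$ has norm $\ll j^3$ in $L^2(\mu)$. So (d) fails with probability $\ll\sum_jj^{-2}\ll1/J$.

For (e), expand each $P_j$ in its Taylor series at $1/2$. The derivative $P_j^{(k)}(1/2)$ is $(4\log x_j)^k$ times a $j$-sum. Hence the maximum over $\mathcal D$ of the sum in (e) has norm
\[
\ll\sum_jj^2\bigl(\exp(32Be^{J-j})-1\bigr)\ll e^{32B}J^2
\]
in $L^2(\mu)$. So (e) fails with probability $\ll e^{64B}J^{-2}$.
\end{proof}

\begin{lemma}\label{Lline}
There is a constant $R=R(B,J)$ with the following property. If $t$ is good, then $|Q(\omega_t)|\le2$, and
\[
|\log\zeta(1/2+it+ih)-w|\le R
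\]
for a set of $h\in[-\delta,\delta]$ of measure at least $\delta$.
\end{lemma}

\begin{proof}
In this proof the implied constants depend on $B$ and $J$ only. By (d) and (e), we have $|P_j(s)|\le j^4/20$ on $[1/2,2]\cup\mathcal D$. Lemma \ref{Ltr} then shows that $|Q(\omega_t)|\le2$, and that
\begin{equation}\label{MeP}
|M(s)e^{P(s)}-1|\le1/2\qquad(s\in[1/2,2]\cup\mathcal D).
\end{equation}

Put $s_0=1/2+\delta$. By (b), the function $\log\zeta(s+it)$ is holomorphic on the half-strip $\Re s\ge s_0$, $|\Im s|\le\delta$. For $s_0\le\sigma\le2$, it follows from (b) and \eqref{MeP} that $\zeta(\sigma+it)e^{-P(\sigma)}$ has modulus in $[1/3,3]$ and principal argument in $[-\pi/3,\pi/3]$. At $\sigma=2$ we have $|\log\zeta(2+it)-P(2)|\le\log\zeta(2)<1$. By continuity, $|\log\zeta(s_0+it)-P(s_0)|\le2$. With (a) and (e), this gives
\begin{equation}\label{s0}
\log\zeta(s_0+it)=w+O(1).
\end{equation}

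Let $\Phi(s)=\zeta(s+it)e^{-w}$. By (a), (c), (e) and \eqref{MeP}, the integral of $|\Phi|$ over $\mathcal D^+$ is $O(\delta^2)$. For $s\in\mathcal D^+$, the functional equation gives $|\Phi(1-\bar s)|\ll T^{8\delta}|\Phi(s)|$, and $T^\delta=\exp(Be^J)\ll1$. So the integral of $|\Phi|$ over $\mathcal D$ is also $O(\delta^2)$. By the mean value inequality, $\Phi(s)\ll1$ for $|s-s_0|\le6\delta$. Moreover $|\Phi(s_0)|\gg1$ by \eqref{s0}.

Jensen's formula now shows that $\Phi$ has $O(1)$ zeros $\varrho$ with $|\varrho-s_0|\le3\delta$. Landau's lemma \cite[\S3.9, Lemma $\alpha$]{Ti} gives
\[
\frac{\Phi'}{\Phi}(s)=\sum_\varrho\frac1{s-\varrho}+O(1/\delta)\qquad(|s-s_0|\le3\delta/2).
\]
Let $|h|\le\delta$, with $h\neq\Im\varrho$ for each $\varrho$. Integrate along the segments from $s_0$ to $s_0+ih$ and then to $1/2+ih$. By the holomorphy on the half-strip, this produces the correct branch of $\log\zeta(1/2+it+ih)$. We find that $\log\zeta(1/2+it+ih)-w$ has imaginary part $O(1)$, and that its real part is at least
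\[
\sum_\varrho\log\frac{|h-\Im\varrho|}{3\delta}-O(1).
\]
This is bounded below outside a set of $h$ of measure $\delta$. The real part is bounded above because $\Phi(1/2+ih)\ll1$.
\end{proof}

The last lemma compares $g\in\V$ with $\hat g_y(\omega)=\sum_{2\le n\le y}b_g(n)\omega(n)$.

\begin{lemma}\label{Lg}
Fix $g\in\V$ and $\e>0$. Uniformly for $|h|\le\delta$, the set of $t\in[T,2T]$ with $|g(t+h)-\hat g_y(\omega_t)|\ge\e$ has measure $o(T/\ell)$.
\end{lemma}

\begin{proof}
By Lemma \ref{LMV} and \eqref{sums}, the mean square of $\hat g_y(\omega_{t+h})-\hat g_y(\omega_t)$ is $\ll_g(\delta\log y)^2=o(1/\ell)$. So it is enough to compare $g(t)$ with $\hat g_y(\omega_t)$ on $[T/2,3T]$, for $g(t)=\te_m(\sigma+it)$.

If $m\ge1$, then \cite[Lemma 2]{EI}, which is a consequence of \cite[Theorem 5]{In}, states that
\[
\frac1T\int_{14}^T|g(t)-\hat g_y(\omega_t)|^2dt\ll\frac{y^{1-2\sigma}}{(\log y)^{2m}}
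\]
for $\sigma\ge1/2$ and $3\le y\le T^{1/135}$. We apply this with $3T$ in place of $T$. The bound is $O(L^{-1/2})$, which suffices.

If $m=0$, fix $\sigma_0\in(1/2,\sigma)$. By \cite[Lemma 1]{GSo}, we have
\[
g(t)-\hat g_y(\omega_t)\ll y^{\sigma_0-\sigma}(\log y)^2L=o(1),
\]
unless $\zeta$ has a zero $\beta+i\gamma$ with $\beta>\sigma_0$ and $|\gamma-t|\le y+2$. By Selberg's estimate $N(\sigma_0,T)\ll T^{1-(\sigma_0-1/2)/4}L$ from \cite{Se}, the excluded $t$ have measure $o(T/\ell)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PA}]
Write $\mathbf g=(\hat g_1,\dots,\hat g_d)$ and $\mathbf a=(a_1,\dots,a_d)$. Let $\mathbf g_y$ be the vector of truncations, and use the Euclidean norm on $\CC^d$.

The event $|\mathbf g-\mathbf a|<\e/B$ has positive probability. We approximate its indicator function in $L^4(\Omega)$ by a trigonometric polynomial and normalize. As $\mathbf g\in L^4$, this gives $U$ with
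\[
\|U\|_2=1,\qquad \bigl\|U\,|\mathbf g-\mathbf a|\bigr\|_2<\e/B .
\]
The same inequality holds for $\mathbf g_y$ when $T$ is large. The coordinates of $U(\mathbf g_y-\mathbf a)$ depend only on the small primes, they remain bounded in $L^4$, and their products with $Q$ are short. Apply \eqref{key} and \eqref{transfer} to each coordinate and add the squares. We obtain
\[
\bigl\|\,|\mathbf g_y-\mathbf a|\,\bigr\|_\mu\ll\e/B
\]
for large $T$, with an absolute implied constant.

Let $\mathcal E$ be the set of good $t$ with $|\mathbf g_y(\omega_t)-\mathbf a|<\e/2$. By Lemma \ref{Lgood},
\[
1-\mu(\mathcal E)\ll1/B+e^{64B}/J,
\]
again with an absolute constant. We now choose $B$, and then $J$, as absolute constants for which $\mu(\mathcal E)\ge1/2$. The number $R$ in Lemma \ref{Lline} is then absolute.

On $\mathcal E$ we have $|W(\omega_t)|\le2\|U\|_\infty$. Hence \eqref{mass} gives
\[
\meas\mathcal E\gg\|U\|_\infty^{-2}\,T/\ell .
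\]
By Lemma \ref{Lline} and Fubini's theorem, there is an $h\in[-\delta,\delta]$ such that $|\log\zeta(1/2+it+ih)-w|\le R$ on at least half of $\mathcal E$. From this half we remove the sets given by Lemma \ref{Lg} for $g_1,\dots,g_d$ and $\e/2$. We also remove the points with $t+h\notin[T,2T]$. What remains has measure $\gg T/\ell$, and for each remaining $t$ the point $t+h$ has the required properties.
\end{proof}

\section{\textbf{Proof of Proposition \ref{PB}}}

\begin{lemma}\label{Ldiv}
If $g\in\V$ is not zero, then $\sum_p|b_g(p)|=\infty$.
\end{lemma}

\begin{proof}
Write $g$ as in \eqref{defg}, with all $c_\nu\ne0$. Let $\sigma$ be the least of the $\Re s_\nu$, and let $m$ be the least $m_\nu$ with $\Re s_\nu=\sigma$. Then
\[
b_g(p)=p^{-\sigma}(\log p)^{-m}\bigl(v(p)+o(1)\bigr),\qquad v(p)={\sum_\nu}'c_\nu p^{-i\Im s_\nu},
\]
where the dash restricts the sum to $\Re s_\nu=\sigma$ and $m_\nu=m$. Admissibility gives $p^{-\sigma}(\log p)^{-m}\gg1/p$.

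The numbers $\Im s_\nu$ occurring in $v$ are distinct, and $\sum_pp^{-1+i\tau}$ converges for real $\tau\neq0$. Hence
\[
\sum_{p\le X}\frac{|v(p)|^2}p=\Bigl({\sum_\nu}'|c_\nu|^2\Bigr)\log\log X+O_g(1).
\]
As $v$ is bounded, we get $\sum_{p\le X}|v(p)|/p\gg_g\log\log X$. The term $o(1)$ contributes $o(\log\log X)$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{PB}]
Let $\mathbf a\in\CC^d$ and $\e>0$, and put $\mathbf b(n)=(b_{g_1}(n),\dots,b_{g_d}(n))$. By \eqref{sums}, there is an $N_0$ with
\[
\sum_{p>N_0}|\mathbf b(p)|^2<\e^2,\qquad\sum_{p>N_0}\sum_{k\ge2}|\mathbf b(p^k)|<\e .
\]
The finite sums $\sum_{p>N_0}u_p\mathbf b(p)$ with $|u_p|\le1$ form a convex set. By linear independence and Lemma \ref{Ldiv}, every nonzero real linear functional is unbounded above on this set. So the set is all of $\CC^d$, and we may write
\[
\mathbf a-\sum_{p\le N_0}\sum_{k\ge1}\mathbf b(p^k)=\sum_{N_0<p\le N}u_p\mathbf b(p),\qquad|u_p|\le1 .
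\]
Take independent unimodular random variables $z_p$ with means $u_p$. The mean square of $\sum(z_p-u_p)\mathbf b(p)$ is less than $\e^2$, so we can fix values $z_p$ for which this sum has norm less than $\e$. Put $z_p=1$ for $p\le N_0$.

If $\omega(p)$ is close enough to $z_p$ for all $p\le N$, then the contribution of the powers of these primes to $(\hat g_1,\dots,\hat g_d)$ is within $3\e$ of $\mathbf a$. The contribution of the remaining primes is independent of it and has $L^2$ norm less than $2\e$. Hence $(\hat g_1,\dots,\hat g_d)$ is within $5\e$ of $\mathbf a$ with positive probability.
\end{proof}

\section{\textbf{Proof of Theorem \ref{T3}}}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $R$ be the constant in Proposition \ref{PA}, and let $w$ be the centre of $D$. Choose a maximal set of points $a_1,\dots,a_d$ in the disc $|z|\le R$ whose mutual distances are at least $\e/2$. Comparing areas gives $d\le(1+4R/\e)^2$. Every point of this disc is within $\e/2$ of some $a_k$.

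Suppose that $g_1,\dots,g_d$ are linearly independent and all exceptional for $D$. By Propositions \ref{PA} and \ref{PB}, the inequalities
\[
|w-\log\zeta(1/2+it)|\le R,\qquad|g_k(t)-a_k|<\e/2\quad(1\le k\le d)
\]
hold on a subset of $[T,2T]$ of measure $\gg T/\log\log T$. For each $t$ in this subset, there is a $k$ with $|w-\log\zeta(1/2+it)-a_k|<\e/2$. Then $\log\zeta(1/2+it)+g_k(t)\in D$. So the subset is covered by $d$ sets of measure $o(T/\log\log T)$, which is impossible. Hence the exceptional elements span a space of dimension less than $d$.
\end{proof}

\section{\textbf{Proof of Theorems \ref{T1} and \ref{T2}}}

\begin{proof}[Proof of Theorem \ref{T1}]
By Theorem \ref{T3}, only finitely many admissible pairs $(m,s)$ occur in the elements that are exceptional for a given disc. Let $E$ be the set of all $s$ that occur in this way for some disc with centre in $\mathbb Q(i)$ and rational radius. Then $E$ is countable.

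If $(m,s)$ is admissible, $s\notin E$ and $c\ne0$, then $c\,\te_m(s+it)$ is exceptional for none of these discs. It is therefore exceptional for no disc. The case $m=0$ is the theorem.
\end{proof}

For Theorem \ref{T2} we use \cite[Lemmas 1 and 7]{EI}, which come from \cite{In}. They state that
\begin{gather}
\eta_m(\tfrac12+iu)=i^m\te_m(\tfrac12+iu)+Y_m(u)\qquad(u>0),\label{Y1}\\
\eta_m(\tfrac12+iu)=Y_m(u)+O_m(\log u)\qquad(u\to\infty),\label{Y2}
\end{gather}
where
\[
Y_m(u)=2\pi\sum_{k=0}^{m-1}\frac{i^{m-1-k}}{(m-k)!\,k!}\sum_{\substack{0<\gamma<u\\ \beta>1/2}}(\beta-\tfrac12)^{m-k}(u-\gamma)^k
\]
and $\beta+i\gamma$ runs over the zeros of $\zeta$.

\begin{proof}[Proof of Theorem \ref{T2}]
Let $1/2+i\tau\notin E$. The first assertion was established in the preceding proof. Under (I) we have $Y_m=0$, so (II) follows from \eqref{Y1} and the first assertion, with $i^mc$ in place of $c$.

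Suppose that (I) is false, and let $Y(u)$ be the term $k=m-1$ of $Y_m(u)$. For large $u$ it is positive and $\gg u^{m-1}\ge u$. In the other terms, the zeros with $u-\gamma\le\log u$ contribute $O((\log u)^m)$, and the remaining zeros contribute $O(Y(u)/\log u)$. By \eqref{Y2}, we get $\eta_m(1/2+iu)=(1+o(1))Y(u)$.

Since $c\notin\RR$ and $\Im\log\zeta(1/2+it)\ll\log t$, the imaginary part of the function in (II) tends to infinity in absolute value. So the function avoids the unit disc beyond some $T_1$. Apart from finitely many points, $[T_0,T_1]$ is a finite union of open intervals on which the function is smooth and has limits in $\CC\cup\{\infty\}$ at both ends. The closure of the image of $[T_0,T_1]$ therefore has area zero, and (II) is false.
\end{proof}

\section{\textbf{Note}}

Problem \ref{P} would follow if $g=0$ were exceptional for no disc. Theorem \ref{T3} gives no information about this element, and the proof does not decide whether any prescribed point lies in $E$. The perturbation serves to absorb a bounded error. That error depends on the zeros within $O(1/\log T)$ of $1/2+it$, and we have no control over its distribution.

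The set of admissible pairs cannot be enlarged by $m=0$, $\Re s=1/2$. We have $\Im\log\zeta(1/2+it)\in-\vartheta(t)+\pi\ZZ$, where the Riemann--Siegel function $\vartheta$ satisfies $\vartheta''(t)\ll1/t$. Hence, for every $\tau>0$, the imaginary part of
\[
\log\zeta(\tfrac12+it)-\tfrac12\log\zeta(\tfrac12+i\tau+it)-\tfrac12\log\zeta(\tfrac12-i\tau+it)
\]
lies within $O_\tau(1/t)$ of $\frac\pi2\ZZ$. Admitting these pairs would give uncountably many linearly independent elements that are exceptional for the disc $|z-\pi i/4|<1/2$.

On the other side, $\te_m(s+it)$ is bounded when $\Re s>1$, and also when $m\ge1$ and $\Re s=1$. If the conclusion of Theorem \ref{T1} held with one such function in place of $\log\zeta(s+it)$, then letting $c\to0$ would solve Problem \ref{P}.

\begin{thebibliography}{99}

\bibitem{ABR} L.-P. Arguin, P. Bourgade and M. Radziwi\l\l, The Fyodorov--Hiary--Keating conjecture. I, \texttt{arXiv:2007.00988}.

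\bibitem{Bo} H. Bohr, Zur Theorie der Riemann'schen Zetafunktion im kritischen Streifen, \textit{Acta Math.} \textbf{40} (1916), 67--100.

\bibitem{BC} H. Bohr and R. Courant, Neue Anwendungen der Theorie der Diophantischen Approximationen auf die Riemannsche Zetafunktion, \textit{J. Reine Angew. Math.} \textbf{144} (1914), 249--274.

\bibitem{Ch} T. Christ, Value-distribution of the Riemann zeta-function and related functions near the critical line, \texttt{arXiv:1405.1553}.

\bibitem{DKN} F. Delbaen, E. Kowalski and A. Nikeghbali, Mod-$\phi$ convergence, \texttt{arXiv:1107.5657}.

\bibitem{En} K. Endo, Value-distribution of Euler--Zagier type multiple zeta-functions with identical arguments on the critical line, \texttt{arXiv:2610.32242}.

\bibitem{EI} K. Endo and S. Inoue, On the value-distribution of iterated integrals of the logarithm of the Riemann zeta-function I: denseness, \textit{Forum Math.} \textbf{33} (2021). Lemmas are numbered as in \texttt{arXiv:2004.00823}.

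\bibitem{EIM} K. Endo, S. Inoue and M. Mine, On the value-distribution of iterated integrals of the logarithm of the Riemann zeta-function II: probabilistic aspects, \texttt{arXiv:2105.04781}.

\bibitem{GSt} R. Garunk\v{s}tis and J. Steuding, On the roots of the equation $\zeta(s)=a$, \textit{Abh. Math. Semin. Univ. Hambg.} \textbf{84} (2014), 1--15.

\bibitem{GSo} A. Granville and K. Soundararajan, Extreme values of $|\zeta(1+it)|$, in \textit{The Riemann Zeta Function and Related Themes}, Ramanujan Math. Soc. Lect. Notes Ser. \textbf{2}, 2006, 65--80.

\bibitem{HH} M. V. Hagen and W. Heap, Asymptotics in Selberg's central limit theorem, \texttt{arXiv:2612.30998}.

\bibitem{Ha} A. J. Harper, Sharp conditional bounds for moments of the Riemann zeta function, \texttt{arXiv:1305.4618}.

\bibitem{In} S. Inoue, On the logarithm of the Riemann zeta-function and its iterated integrals, \texttt{arXiv:1909.03643}.

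\bibitem{KN} E. Kowalski and A. Nikeghbali, Mod-Gaussian convergence and the value distribution of $\zeta(\frac12+it)$ and related quantities, \textit{J. London Math. Soc.} (2) \textbf{86} (2012), 291--319.

\bibitem{RS} M. Radziwi\l\l\ and K. Soundararajan, Selberg's central limit theorem for $\log|\zeta(\frac12+it)|$, \textit{Enseign. Math.} \textbf{63} (2017), 1--19.

\bibitem{Se} A. Selberg, Contributions to the theory of the Riemann zeta-function, \textit{Arch. Math. Naturvid.} \textbf{48} (1946), no.~5, 89--155.

\bibitem{St} J. Steuding, \textit{Value-Distribution of $L$-Functions}, Lecture Notes in Math. \textbf{1877}, Springer, 2007.

\bibitem{Ti} E. C. Titchmarsh, \textit{The Theory of the Riemann Zeta-Function}, second edition, revised by D. R. Heath-Brown, Oxford University Press, 1986.

\bibitem{Vo} S. M. Voronin, On the distribution of nonzero values of the Riemann $\zeta$-function, \textit{Trudy Mat. Inst. Steklov.} \textbf{128} (1972), 131--150.

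\end{thebibliography}

\end{document}
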